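\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sigb}{\bar\sigma}
\newcommand{\ut}{\tilde u}
\newcommand{\Lt}{\tilde L}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Sequential detection of multiple change points in networks:\\ the optimal delay up to a vanishing error}
\author{Claude}
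\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian detection of the earliest among a subset of change points in a network. Amini and Nguyen showed that thresholding the posterior is optimal up to a factor $1+o(1)$ when the log-likelihood ratios are bounded and the priors are geometric. We show that it is optimal up to an additive constant whenever the target has finite entropy. This needs no moment conditions, and the data may depend arbitrarily on the set of changed nodes. In their model, with independent priors, a calibrated boundary on the same statistic is optimal up to an additive $o(1)$. For geometric priors we compute the optimal delay to this accuracy, and with it the exact benefit of the rest of the network. We also give a necessary and sufficient condition on independent priors for the first-order delay formula. Examples show that the threshold rule can fail beyond finite entropy, and that it is not exactly optimal.
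\end{abstract}

\section{Introduction}

In sequential change detection one raises an alarm as soon as possible after the distribution of the data changes, while keeping the false alarm probability below $\alpha$. Amini and Nguyen~\cite{AN} posed a network version. Each node has its own change point, data are collected on nodes and edges, and the target $\phi$ is the earliest change point in a set $S$ of nodes. Their rule thresholds the posterior probability that $\phi$ has occurred, which on trees they compute by message passing (MP). For bounded log-likelihood ratios and independent geometric priors, they proved that its expected delay and the optimal one both equal
\begin{equation}\label{eq:AN}
\frac{|\log\alpha|}{q_S+I_S}\,(1+o(1)),\qquad \alpha\to0 .
\end{equation}
Here $q_S$ is the tail exponent of $\phi$ and $I_S$ is the information in the streams lying inside $S$.

Formula~\eqref{eq:AN} is too coarse to see the streams outside $S$, although these help in the simulations of~\cite{AN}. That paper also asks whether its assumptions on the likelihood ratios and the priors are needed, and what happens when an edge depends on more than the earlier of its two change points.

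This paper answers these questions and replaces the error $o(|\log\alpha|)$ by $o(1)$.
\begin{itemize}
\item The excess delay of the threshold rule over the best rule is bounded, uniformly in $\alpha$, for every joint prior under which $\phi$ has finite entropy (Theorem~\ref{thm:regret}).
\item For independent priors, the first-order formula holds if and only if a truncated entropy of $\phi$ is of smaller order than the delay (Theorem~\ref{thm:first}).
\item In a class of models containing that of~\cite{AN}, a calibrated rule has excess delay $o(1)$, with no moment conditions (Theorem~\ref{thm:third}).
\item For geometric priors we identify the constant term of the optimal delay. The streams outside $S$ enter it through a single relative entropy (Theorem~\ref{thm:const}).
\end{itemize}

\medskip
\noindent{\bf Related Work.}
For one i.i.d.\ stream and a geometric prior, the threshold rule is exactly optimal~\cite{Shi}. For one change point and general data, first-order optimality is proved in~\cite{TV,Tar}. These papers allow heavy-tailed priors that have a tail exponent and finite entropy. Hidden Markov models, which include our model when the priors are geometric, are treated to first order in~\cite{DY,FT}. Higher-order approximations to the delay \emph{of the threshold rule} appear in~\cite{TV,DY,FT}. Our concern is the infimum over all rules. Higher-order optimality is known for minimax criteria with a single change point~\cite{TPP,FS}. Convergence of exact and approximate MP posteriors is studied in~\cite{AN2}.

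Theorem~1 of~\cite{FJM} (arXiv version) asserts that a constant threshold is exactly optimal for hidden Markov models with a geometric change time. This would cover the model of~\cite{AN}. Proposition~\ref{prop:exact} below is a counterexample to that assertion. The proof of Lemma~2 in~\cite{FJM} uses, at a stopping time, an identity established only for deterministic times.

We borrow several ideas. Letting a competing rule run on until the posterior reaches the threshold goes back to Lorden's work on sequential tests~\cite{Lor67}. So does the reduction to a one-sided random walk problem~\cite{Lor77}. Our first-order lower bound is in the spirit of~\cite{BY}, and the proof of Theorem~\ref{thm:const} follows the method of nonlinear renewal theory~\cite{LS,Sie}.

\medskip
\noindent{\bf Notation.}
We write $\nats=\{1,2,\dots\}$ and $\ex[Z;G]=\ex[Z1_G]$. Densities of the data are denoted by $P$, and a law is identified with its density. Relative entropy, entropy and mutual information are $\KL(\cdot\|\cdot)$, $H(\cdot)$ and $I(\cdot\,;\cdot)$. The constant $C$ may change from line to line and never depends on $\alpha$ or on a threshold.

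\section{Graphical model for multiple change points}

Let $V=\{1,\dots,d\}$. The change points $\lam=(\lam_j)\in\nats^d$ have an arbitrary joint prior $\pi_*$. Let $A_t=\{j:\lam_j\le t\}$. All observations made at time $t$ are collected in $X^t$, and $\Xb^n=(X^1,\dots,X^n)$. Given $\lam$, the $X^t$ are independent and $X^t$ has law $F_{A_t}$, where $(F_A)_{A\subset V}$ is a given family.

The model of~\cite{AN} will be called the \emph{minimum model}. It has one stream for each edge $e=\{i,j\}$ of a graph on $V$ and one for each node $e=\{j\}$. Given $\lam$ the streams are independent, and stream $e$ switches from density $g_e$ to density $f_e$ at time $\lam_e=\min_{j\in e}\lam_j$. We put $I_e=\KL(f_e\|g_e)$ and $I_S=\sum_{e\subset S}I_e$.

Fix a nonempty $S\subset V$, and let
\[
\phi=\min_{j\in S}\lam_j,\qquad \pi(k)=\pr(\phi=k),\qquad h_k=\pr(\phi=k\mid\phi\ge k).
\]
Each result uses some of the following conditions.
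\begin{itemize}
\item[(P)] The vectors $\lam_S$ and $\lam_{S^c}$ are independent.
\item[(D)] Either (D1) $F_A\ne F_B$ whenever $A\cap S\neq\emptyset=B\cap S$, or (D2) condition (P) holds and $\inf_k h_k>0$.
\item[(R)] The $F_A$ are mutually absolutely continuous, and $\phi$ has unbounded support.
\item[(K)] $J^*:=\max_{B\subset A}\KL(F_A\|F_B)<\infty$.
\item[(M)] $\int F_VF_B/F_{S^c}\le1$ for every $B\subset S^c$.
\end{itemize}
In the minimum model, (D1) holds if $f_j\ne g_j$ for all $j\in S$, and (K) says that every $I_e$ is finite. Under (R), condition (M) is automatic in that model, because the integrand is a product of densities. Thus the hypotheses of~\cite{AN} imply all five conditions. Condition (M) also holds for $F_A=N(\mu_A,\mathrm{Id})$ with $\mu_A$ coordinatewise increasing in $A$, since the integral is then $\exp\langle\mu_V-\mu_{S^c},\mu_B-\mu_{S^c}\rangle$.

\subsection{Sequential rules and optimality}

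Let $\Fc_n$ be generated by $\Xb^n$ and an independent uniform variable, so that rules may be randomized. A rule is an $(\Fc_n)_{n\ge0}$-stopping time. Define\footnote{In~\cite{AN} the false alarm event is written $\{\tau\le\phi\}$. The false alarm bound for the threshold rule, and the conditioning on $\{\tau\ge\phi\}$ used there, correspond to the strict inequality adopted here.}
\[
\Delta(\alpha)=\{\tau:\pr(\tau<\phi)\le\alpha\},\qquad
\D(\tau)=\ex[\tau-\phi\mid\tau\ge\phi],\qquad
\D^*(\alpha)=\inf_{\tau\in\Delta(\alpha)}\D(\tau).
\]
The proofs work with $\dd(\tau)=\ex(\tau-\phi)_+$, which satisfies
\begin{equation}\label{eq:dD}
\dd(\tau)\le\D(\tau)\le\dd(\tau)/(1-\alpha),\qquad\tau\in\Delta(\alpha).
\end{equation}
Only rules with $\dd(\tau)<\infty$ need be considered as competitors, and these are a.s.\ finite.

\section{Stopping rules}

All our rules are based on $U_n=\pr(\phi>n\mid\Fc_n)$. For finite $\tau$,
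\begin{equation}\label{eq:basic}
\pr(\tau<\phi)=\ex U_\tau,\qquad \dd(\tau)=\ex\sum_{n<\tau}(1-U_n).
\end{equation}
The threshold rule of~\cite{AN} is
\[
\tau_\beta=\inf\{n:U_n\le\beta\},\qquad 0<\beta<1 .
\]
Under (D) it is a.s.\ finite (Lemma~\ref{lem:time}), so $\tau_\beta\in\Delta(\beta)$. With the deadline $N_\beta=\min\{n:\pr(\phi>n)\le\beta\}$ we also have $\tau_{\alpha/2}\wedge N_{\alpha/2}\in\Delta(\alpha)$.

Let $\bar\pr$, with densities $\bar P$, be the law obtained by setting $\lam_j=\infty$ for all $j\in S$. Under (P), the density of $\Xb^n$ given $\phi=k$ is $\bar P$ for every $k>n$. Hence
\begin{equation}\label{eq:U}
U_n=\pr(\phi>n)\,\frac{\bar P(\Xb^n)}{P(\Xb^n)},\qquad
\pr(\phi>n+m\mid\Fc_n)=U_n\prod_{t=n+1}^{n+m}(1-h_t).
\end{equation}

\subsection{Calibrated boundaries}

Assume (D), (P) and (R). If $h_n$ converges to a limit $h<1$, put $\bar h_n=h$. Otherwise put $\bar h_n=h_n$. Let $\pr_V$ be the law under which the $X^t$ are i.i.d.\ $F_V$. Define
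\[
\xi_t=(1-\bar h_t)\frac{F_{S^c}}{F_V}(X^t),\qquad
v_n(u)=\inf_s\ex_V\big[s+u\,\xi_{n+1}\cdots\xi_{n+s}\big],\quad u\ge0,
\]
where $s\ge0$ ranges over the finite stopping times of $X^{n+1},X^{n+2},\dots$ This is a one-dimensional stopping problem. In the minimum model it involves only the streams inside $S$.

\begin{lem}\label{lem:v}
There are constants $C$ and $b^*$ such that the following hold for all $n$.
\begin{itemize}
\item[(a)] $v_n$ is $1$-Lipschitz, and $0\le v_n(u)\le\min\{u,\,C(1+\log^+u)\}$.
\item[(b)] $\{u:v_n(u)=u\}=[0,b_n]$ with $1\le b_n\le b^*$.
\item[(c)] The function $r_n(u)=1+\ex_Vv_{n+1}(u\xi_{n+1})-v_n(u)$ is $1$-Lipschitz, takes values in $[0,1]$, and vanishes for $u\ge b_n$.
\end{itemize}
\end{lem}
See Appendix~\ref{app:v} for the proof. For $0<c\le1$ let
\[
T_c=\inf\{n:U_n\le cb_n\},\qquad T_c^-=\inf\{n:U_n<cb_n\},\qquad \psi(c)=\pr(T_c<\phi).
\]
We have $T_{c'}\to T_c$ as $c'\downarrow c$, and $T_{c'}\to T_c^-$ as $c'\uparrow c$. So $\psi$ is nondecreasing and right-continuous, with $\psi(c-)=\pr(T_c^-<\phi)$. Also $\psi(1)=1$ and $0<\psi(c)\le b^*c$. Thus there is $c=c(\alpha)$ with $\psi(c-)\le\alpha\le\psi(c)$, and
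\begin{equation}\label{eq:calpha}
\alpha\le b^*c(\alpha),\qquad c(\alpha)\to0\ \text{ as }\alpha\to0 .
\end{equation}
The \emph{calibrated rule} $\hat\tau_\alpha$ chooses between $T_c$ and $T_c^-$ by a coin toss so that $\pr(\hat\tau_\alpha<\phi)=\alpha$.

If $h_n$ converges to a limit below $1$, as it does for geometric or polynomial priors, then $b_n$ is constant. In that case $\hat\tau_\alpha$ is the rule of~\cite{AN} with its threshold tuned to spend the whole false alarm budget, and $b_n$ need not be computed.

\section{Asymptotic optimality of MP rules}

Our first result is nonasymptotic. The prior enters only through the entropy that a portion of mass $\alpha$ can carry,
\[
\omega(\alpha)=\sup\Big\{\sum_kp_k\log\frac1{p_k}:\ 0\le p_k\le\pi(k),\ \sum_kp_k\le\alpha\Big\}.
\]
Taking $p=\alpha\pi$ gives $\omega(\alpha)\ge\alpha H(\phi)$. Since $p_k\log(1/p_k)\le p_k\log(1/\pi(k))+\pi(k)$, we have $\omega(\alpha)\le H(\phi)+1$, and $\omega(\alpha)\to0$ as $\alpha\to0$ if $H(\phi)<\infty$.

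\begin{thm}[Bounded excess delay]\label{thm:regret}
Assume (D). For every prior and every $\alpha\le1/2$,
\[
\D(\tau_\alpha)\le\D^*(\alpha)+C\,(1+\omega(\alpha)).
\]
The constant $C$ depends only on $(F_A)$ under (D1), and only on $\inf_kh_k$ under (D2). In the minimum model with $f_j\neq g_j$ for all $j\in S$, it depends only on $|S|$ and $\max_{j\in S}\int\sqrt{f_jg_j}$.
\end{thm}

\noindent\emph{Remark 1.}
In the last case the bound does not depend on the size or shape of the network. It also covers rare changes. If $\phi$ is geometric with parameter $\rho$, then $\omega(\alpha)\le\alpha\log(1/\rho)+2$. So under (D1) the excess delay is uniformly bounded over all $\rho\ge e^{-1/\alpha}$.

\medskip
Next we turn to the size of the optimal delay. Let $J(B)=\KL(F_V\|F_B)$ and
\[
\Psi(n)=-\log\ex\Big[\exp\Big(-\sum_{t\le n}J(A_t)\Big);\ \phi>n\Big],\qquad
t_\alpha=\min\{n:\Psi(n)\ge|\log\alpha|\}.
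\]
Define the truncated entropy $\Hc(\alpha)=\sum_{k\le N_\alpha}\pi(k)\log(1/\pi(k))$.

\begin{thm}[First-order delay for every prior]\label{thm:first}
Assume (D), (R) and (K). As $\alpha\to0$,
\[
(1-o(1))\,t_\alpha\le\D^*(\alpha)\le\D(\tau_{\alpha/2}\wedge N_{\alpha/2})\le(1+o(1))\,t_\alpha+C\,\Hc(\alpha/2).
\]
If $H(\phi)<\infty$, then $\D(\tau_\alpha)\sim\D^*(\alpha)\sim t_\alpha$. If (P) holds, then for every prior
\[
\D^*(\alpha)\ge(1-o(1))\,t_\alpha+C^{-1}\Hc(2\alpha),
\]
and $\D^*(\alpha)\sim t_\alpha$ if and only if $\Hc(\alpha)=o(t_\alpha)$.
\end{thm}

\begin{cor}\label{cor:rate}
Assume (D), (R) and (K). Let the $\lam_j$ be independent, with $-n^{-1}\log\pr(\lam_j>n)\to q_j\in[0,\infty)$. Then $t_\alpha\sim|\log\alpha|/\kappa$, where
\[
\kappa=\min_{B\subset S^c}\Big\{J(B)+\sum_{j\notin B}q_j\Big\}.
\]
\end{cor}
The proof is in Appendix~\ref{app:rate}.

\medskip
\noindent\emph{Remark 2.}
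In the minimum model $J(B)=\sum_{e\cap B=\emptyset}I_e$. The minimum is at $B=S^c$, and $\kappa=q_S+I_S$ with $q_S=\sum_{j\in S}q_j$. This recovers~\eqref{eq:AN}, with $I_e<\infty$ in place of boundedness and with heavy tails allowed.

Now let each edge depend arbitrarily on which of its endpoints have changed. Take $S=\{1\}$ and all $q_j>0$. Every term in the minimum is at least $q_1+I_1$, and equality requires $B=V\setminus\{1\}$. So $\kappa>q_1+I_1$ exactly when some edge $\{1,j\}$ distinguishes ``both changed'' from ``only $j$ changed''. This confirms the suspicion in~\cite{AN} that the absence of a first-order gain is caused by the minimum assumption.

\begin{thm}[Vanishing excess delay]\label{thm:third}
Assume (D), (P), (R), (M) and $H(\phi)<\infty$. Then $\hat\tau_\alpha\in\Delta(\alpha)$, and as $\alpha\to0$,
\[
\D(\hat\tau_\alpha)=\D^*(\alpha)+o(1).
\]
\end{thm}

No moment or non-lattice condition is imposed here. Such conditions are needed only to evaluate the delay, which we now do.

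Consider the minimum model with independent geometric priors, and let $\pr(\phi>n)=e^{-q_Sn}$. Write $\Yb$ for the complete streams $e\subset S$, and $\Wb$ for all the other streams. Let
\[
Z_t=q_S+\sum_{e\subset S}\log\frac{f_e}{g_e}(X_e^t),\qquad \kappa=\ex_VZ_1=q_S+I_S .
\]
We use the following form of the renewal theorem~\cite[Ch.~VIII]{Sie}, \cite{Lor70}. If a random walk has i.i.d.\ nonarithmetic steps with positive mean and finite variance, then its overshoot $O_x$ over level $x$ converges in law, as $x\to\infty$, to a variable $O$ with a density. Moreover $\ex O_x\to\ex O$ and $\sup_{x\ge0}\ex O_x<\infty$. For the walk with steps $Z_t$ under $\pr_V$, put
\begin{gather*}
\zeta=\ex e^{-O},\qquad
\mathcal C_S=\ex O+I(\lam_S;\Yb)+\sum_{e\subset S}I_e(\ex\lam_e-1)-\kappa\,\ex\phi,\\
\Gamma=\KL\big(\pr_{\Yb,\Wb}\,\big\|\,\pr_\Yb\otimes\bar\pr_\Wb\big).
\end{gather*}

\begin{thm}[Optimal delay]\label{thm:const}
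In the minimum model with independent geometric priors, assume (R) and (K). Assume that $Z_1$ is nonarithmetic with finite variance under $\pr_V$. Then $\Gamma<\infty$, and as $\alpha\to0$,
\begin{align}
\D^*(\alpha)&=\frac{|\log\alpha|+\log\zeta+\mathcal C_S-\Gamma}{q_S+I_S}+o(1),\label{eq:opt}\\
\D(\tau_\alpha)&=\frac{|\log\alpha|+\mathcal C_S-\Gamma}{q_S+I_S}+o(1),\qquad \pr(\tau_\alpha<\phi)\sim\zeta\alpha.\label{eq:thr}
\end{align}
Moreover, $\Gamma>0$ if and only if $f_e\ne g_e$ for some edge $e$ joining $S$ to $S^c$.
\end{thm}

\noindent\emph{Remark 3.}
The constants $\kappa$, $\zeta$ and $\mathcal C_S$ depend only on the subnetwork on $S$. So in the limit, the rest of the network saves exactly $\Gamma/\kappa$ time steps. For a single node, this is the limiting gap between the delays of the MP and SINGLE rules simulated in~\cite{AN}. The Gaussian data used there have unbounded log-likelihood ratios, but they satisfy the hypotheses of Theorem~\ref{thm:const}.

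\medskip
\noindent\emph{Remark 4.}
The untuned rule $\tau_\alpha$ has limiting excess delay $\kappa^{-1}\log(1/\zeta)>0$. Hence the order of the bound in Theorem~\ref{thm:regret} cannot be improved.

\section{Examples}

One might hope that a constant threshold is optimal for every prior, or even exactly optimal. Both hopes fail.

Suppose that (D1), (P), (R) and (K) hold and that $\pr(\phi>n)=(\log(n+e))^{-\gamma}$. Then $t_\alpha\asymp|\log\alpha|$, $\pi(k)\asymp k^{-1}(\log k)^{-1-\gamma}$ and $\log N_\alpha\sim\alpha^{-1/\gamma}$. There are three regimes in Theorem~\ref{thm:first}.
\begin{itemize}
\item For $\gamma>1$ the entropy is finite, and $\D^*(\alpha)\sim t_\alpha$.
\item For $\gamma=1$ we have $\Hc(\alpha)\asymp|\log\alpha|$. So $\D^*(\alpha)\asymp|\log\alpha|$, but $\liminf\D^*(\alpha)/t_\alpha>1$.
\item For $\gamma<1$ we have $\D^*(\alpha)\asymp\Hc(\alpha)\asymp\alpha^{1-1/\gamma}$.
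\end{itemize}
The threshold rule already breaks down at $\gamma=1$.

\begin{prop}\label{prop:heavy}
In the case $\gamma=1$, $\D(\tau_\alpha)\ge1/(C\alpha)$ for all small $\alpha$.
\end{prop}

The next result shows that the $o(1)$ in Theorem~\ref{thm:third} cannot be deleted.

\begin{prop}\label{prop:exact}
There is a two-node minimum model with independent geometric priors and bounded log-likelihood ratios, and a level $\alpha$, at which $\D^*(\alpha)$ is not attained by any rule that compares $U_n$ with a deterministic boundary, nor by any mixture of such rules.
\end{prop}

These are proved in Appendices~\ref{app:heavy} and~\ref{app:exact}.

Finally, the boundary in Theorem~\ref{thm:third} must in general vary with time. Take $d=1$ and $f_1=g_1$, with $h_n=1/10$ for odd $n$ and $h_n=1/2$ for even $n$. Let $\alpha=\pr(\phi>2k+1)$. A constant threshold rule in $\Delta(\alpha)$, even with randomized ties, cannot stop before time $2k+1$. Stopping at $2k$ or $2k+2$ with probabilities $4/5$ and $1/5$ also lies in $\Delta(\alpha)$, and it saves $3/5-o(1)$ as $k\to\infty$.

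\section{Concentration inequalities for the posterior}

This section contains the two main tools. The first says that, from any moment after the change, $U_n$ decays at a uniform exponential rate. The second says that the entropy of $\phi$ has to be paid for in delay.

\begin{lem}\label{lem:contract}
Assume (D). There are $K_0,\gamma_0>0$, depending only on the quantities named in Theorem~\ref{thm:regret}, with the following property. For all $k,n\ge0$, all $\beta\in(0,1)$, and every event $G\in\sigma(\lam)$ contained in $\{\phi\le k+1\}$,
\[
\pr(G,\ U_{k+n}>\beta\mid\Fc_k)\le K_0e^{-\gamma_0n}\sqrt{\pr(G\mid\Fc_k)\,U_k/\beta}.
\]
\end{lem}

\begin{proof}
Condition on $\Fc_k$ throughout. Let $w$ and $u$ be the probabilities of $G$ and of $\{\phi>k+n\}$. We may assume that both are positive. Let $p$ and $p'$ be the densities of $(X^{k+1},\dots,X^{k+n})$ given these two events. Bayes' formula gives $U_{k+n}\le up'/(wp)$, so the left side is at most
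\[
w\int p\,\sqrt{\frac{up'}{wp\beta}}\le\sqrt{wu/\beta}\int\sqrt{pp'} .
\]

Under (D2), $u\le(1-\inf h_t)^nU_k$ by~\eqref{eq:U}, and the integral is at most $1$.

Under (D1), use $u\le U_k$. Let $\theta<1$ be the maximum of $\int\sqrt{F_AF_B}$ over $A\cap S\ne\emptyset=B\cap S$. The densities $p=\sum_aw_ap_a$ and $p'=\sum_bw'_bp'_b$ are mixtures of product densities, indexed by the increasing paths $(A_{k+1},\dots,A_{k+n})$. There are at most $(n+1)^d$ such paths. Every set on a path of $p$ meets $S$, and no set on a path of $p'$ does. Hence
\[
\int\sqrt{pp'}\le\sum_{a,b}\sqrt{w_aw'_b}\int\sqrt{p_ap'_b}\le(n+1)^d\theta^n .
\]

In the minimum model, write instead $p=\sum_{j\in S}w_jp_j$, according to the first index $j\in S$ with $\lam_j\le k+1$. Stream $j$ is i.i.d.\ $f_j$ under $p_j$ and i.i.d.\ $g_j$ under $p'$. The Hellinger affinity can only increase on passing to a marginal. So $\int\sqrt{pp'}\le\sqrt{|S|}\,\big(\max_{j\in S}\int\sqrt{f_jg_j}\big)^n$.
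\end{proof}

\begin{lem}\label{lem:time}
Assume (D), and let $\sigma$ be a finite stopping time.
\begin{itemize}
\item[(a)] For $r=1,2$, \ $\ex[(\tau_\beta-\sigma)_+^r;\ \phi\le\sigma\mid\Fc_\sigma]\le C\big(1+\log^+(U_\sigma/\beta)\big)^r$.
\item[(b)] With $p_k=\pr(\sigma<\phi=k)$, \ $\ex[(\tau_\beta-\phi)_+;\ \sigma<\phi=k]\le Cp_k\big(1+\log\frac1\beta+\log\frac1{p_k}\big)$.
\end{itemize}
In particular, if $\pr(\sigma<\phi)\le\delta$, then
\begin{equation}\label{eq:early}
\ex[(\tau_\beta-\phi)_+;\ \sigma<\phi]\le C\big(\delta+\delta\log(1/\beta)+\omega(\delta)\big).
\end{equation}
\end{lem}

\begin{proof}
We use the bound $\sum_{n\ge0}(2n+1)^{r-1}\min\{1,K_0e^{-\gamma_0n}\sqrt x\}\le C(1+\log^+x)^r$, and the fact that $\tau_\beta>m$ implies $U_m>\beta$.

For (a), apply Lemma~\ref{lem:contract} on $\{\sigma=k\}$ with $G=\{\phi\le k\}$, and sum over $n$.

For (b), apply it at time $k-1$ with $G=\{\phi=k\}$, and integrate over $\{\sigma<k\}\in\Fc_{k-1}$. By Jensen's inequality,
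\[
\pr(\sigma<\phi=k,\ \tau_\beta>k-1+n)\le p_k\min\big\{1,\ K_0e^{-\gamma_0n}(p_k\beta)^{-1/2}\big\}.
\]
Now sum over $n$.
\end{proof}

Taking $\sigma=0$ in (b) shows that $\tau_\beta$ is a.s.\ finite, and that
\begin{equation}\label{eq:crude}
\dd(\tau_\beta)\le C\big(1+\log(1/\beta)+H(\phi)\big).
\end{equation}

\begin{lem}\label{lem:kraft}
Assume (P), (R) and (K). For every rule with $\dd(\tau)<\infty$ and every $\mathcal K\subset\nats$,
\[
\sum_{k\in\mathcal K}\pr(\phi=k\le\tau)\log\frac1{\pi(k)}\le1+(J^*+1)\,\ex[(\tau-\phi+1)_+;\ \phi\in\mathcal K].
\]
\end{lem}

\begin{proof}
On $\{\phi\le\tau\}$ let $\Lambda=\prod_{t=\phi}^\tau(F_{A_t\setminus S}/F_{A_t})(X^t)$. By a change of measure and (P), $\ex[\Lambda;\tau=n\mid\phi=k]=\bar\pr(\tau=n)$ for $n\ge k$. Put $\Xi=2^{-(\tau-\phi+1)}\Lambda/\pi(\phi)$. Then
\[
\ex[\Xi;\ \phi\le\tau]\le\sum_n\bar\pr(\tau=n)\sum_{k\le n}2^{-(n-k+1)}\le1 .
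\]
Since $\log x\le x$, we get $\ex[\log\Xi;\ \phi\le\tau,\ \phi\in\mathcal K]\le1$. Wald's identity, applied given $\lam$, gives $\ex[\log(1/\Lambda);\ \phi\le\tau\mid\lam]\le J^*\,\ex[(\tau-\phi+1)_+\mid\lam]$. Combine these two bounds and use $\log2\le1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:regret} and~\ref{thm:first}}

\subsection{Proof of Theorem~\ref{thm:regret}}

We may assume $H(\phi)<\infty$. For any finite $\tau\in\Delta(\alpha)$,
\[
(\tau_\alpha-\phi)_+-(\tau-\phi)_+\le(\tau_\alpha-\tau)_+1\{\phi\le\tau\}+(\tau_\alpha-\phi)_+1\{\tau<\phi\}.
\]
By Lemma~\ref{lem:time}(a) and~\eqref{eq:basic}, the first term on the right has mean at most $C(1+\ex U_\tau/\alpha)\le2C$. By~\eqref{eq:early}, the second has mean at most $C(1+\omega(\alpha))$. Finally, \eqref{eq:dD} and~\eqref{eq:crude} give
\[
\D(\tau_\alpha)-\dd(\tau_\alpha)\le2\alpha\,\dd(\tau_\alpha)\le C(1+\alpha H(\phi))\le C(1+\omega(\alpha)).
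\]
Since $\dd(\tau)\le\D(\tau)$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:first}}\label{sec:first}

\emph{Behavior of the posterior.}
By (R), the law of the data is equivalent to $\pr_V$, so almost sure statements may be checked under $\pr_V$. The ratio $Q_n=P(\Xb^n)/\prod_{t\le n}F_V(X^t)$ is a nonnegative $\pr_V$-martingale. It dominates the contribution of any one value of $\lam$ in the support of $\pi_*$, and that contribution is positive and eventually constant. So $Q_n$ has a limit in $(0,\infty)$. Next,
\[
U_nQ_n=\sum_{m:\ \phi(m)>n}\pi_*(m)\prod_{t\le n}\frac{F_{A_t(m)}}{F_V}(X^t).
\]
Each path $t\mapsto A_t(m)$ has at most $d+1$ constant pieces. Apply the strong law to the finitely many walks with steps $\log(F_B/F_V)(X^t)$. It shows that the logarithm of the product is $-\sum_{t\le n}J(A_t(m))+o(n)$, uniformly in $m$. Therefore
\begin{equation}\label{eq:lln}
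L_n:=-\log U_n=\Psi(n)+o(n)\quad\text{a.s.}
\end{equation}

There is $\kappa_0>0$ such that, for all $n$,
\begin{equation}\label{eq:Psi}
\Psi(n+1)\ge\Psi(n)+\kappa_0,\qquad \Psi(n)\le J^*n-\log\pr(\phi>n).
\end{equation}
Under (D1) take $\kappa_0=\min_{B\subset S^c}J(B)$. Under (D2), $e^{-\Psi(n)}=\pr(\phi>n)\,\ex\exp(-\sum_{t\le n}J(A_t\setminus S))$, so take $\kappa_0=\inf h_t$. It follows that $t_\beta\to\infty$ as $\beta\to0$, and that $t_{x\beta}=t_\beta+O(1)$ for fixed $x>0$. From~\eqref{eq:lln} and~\eqref{eq:Psi}, for each $\eps\in(0,1)$,
\begin{equation}\label{eq:window}
\pr\big(\tau_\beta\le(1-\eps)t_\beta\big)\to0,\qquad
\pr\big(U_{\lceil(1+\eps)t_\beta\rceil}>\beta\big)\to0 .
\end{equation}

\emph{Upper bound.}
Let $\beta=\alpha/2$ and $n=\lceil(1+\eps)t_\beta\rceil$. Then
\[
(\tau_\beta\wedge N_\beta-\phi)_+\le n+(\tau_\beta-n)_+1\{\phi\le n\}+(\tau_\beta-\phi)_+1\{n<\phi\le N_\beta\}.
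\]
By~\eqref{eq:Psi}, $\ex U_n\le\pr(\phi>t_\beta)\le\beta e^{J^*t_\beta}$. Hence
\[
\log^+(U_n/\beta)\le J^*t_\beta\,1\{U_n>\beta\}+U_n/\ex U_n .
\]
By Lemma~\ref{lem:time}(a) and~\eqref{eq:window}, the middle term above has mean $o(t_\beta)$.

By Lemma~\ref{lem:time}(b), the last term has mean at most $C\{(1+|\log\beta|)\,\pr(\phi>t_\beta)+\Hc(\beta)\}$. Using~\eqref{eq:Psi} again,
\[
|\log\beta|\,\pr(\phi>t_\beta)\le J^*t_\beta\,\pr(\phi>t_\beta)+1=o(t_\beta).
\]
Since $\eps$ is arbitrary, the upper bound follows from~\eqref{eq:dD}.

\emph{Lower bounds.}
Fix a small $\eps>0$, and choose $k_0$ with $\pr(\phi>k_0)\le\eps$. Let $\tau\in\Delta(\alpha)$ have finite delay. Markov's inequality gives $\pr(\tau<\tau_{\alpha/\eps})\le\pr(U_\tau>\alpha/\eps)\le\eps$. By~\eqref{eq:window}, for small $\alpha$ and uniformly in $\tau$,
\begin{equation}\label{eq:low1}
\ex[(\tau-\phi)_+;\ \phi\le k_0]\ge(1-3\eps)\big((1-2\eps)t_\alpha-k_0\big).
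\end{equation}
This proves the first lower bound.

Now assume (P). For $k\le N_{2\alpha}$ we have $\pr(\phi\ge k)>2\alpha$, so
\[
\pr(\tau<k\mid\phi=k)=\pr(\tau<k\mid\phi\ge k)\le\alpha/\pr(\phi\ge k)\le1/2 .
\]
Lemma~\ref{lem:kraft} with $\mathcal K=(k_0,N_{2\alpha}]$ then gives
\[
\ex[(\tau-\phi)_+;\ \phi>k_0]\ge\frac{\Hc(2\alpha)}{2(J^*+1)}-C_{k_0},
\]
with $C_{k_0}$ independent of $\alpha$ and $\tau$. Adding~\eqref{eq:low1} proves the second lower bound.

The ``if and only if'' statement follows because $t_{2\alpha}\sim t_\alpha\sim t_{\alpha/2}$. If $H(\phi)<\infty$, then $\Hc$ is bounded, and Theorem~\ref{thm:regret} gives $\D(\tau_\alpha)\sim\D^*(\alpha)\sim t_\alpha$. \qed

\section{Proof of Theorem~\ref{thm:third}}

Put $u_n=U_n/c$, and consider the Lagrangian risk
\[
\Rc(\tau)=\dd(\tau)+\frac{\pr(\tau<\phi)}c=\ex\Big[\sum_{n<\tau}(1-U_n)+u_\tau\Big].
\]
We show that $T_c$ and $T_c^-$ minimize it up to $o(1)$. In this section $o(1)$ refers to $c\to0$ and is uniform over the rules considered.

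Choose $K\ge b^*$ so large that $C(1+\log2u)+\frac12\le u$ for all $u\ge K$, with $C$ from Lemma~\ref{lem:time}(a). Let $\sigma=\tau_{Kc}$ and $\sigb=\tau_{c/2}$. Call a rule \emph{tame} if $\tau\le\sigb$ and $u_\tau\le K$. A tame rule satisfies $\tau\ge\sigma$. Both $T_c$ and $T_c^-$ are tame, because $1\le b_n\le K$.

\subsection{Reduction to tame rules}

\begin{lem}\label{lem:tame}
For every finite $\tau\in\Delta(b^*c)$ there is a tame $\tau'$ with $\Rc(\tau')\le\Rc(\tau)+o(1)$.
\end{lem}

\begin{proof}
Let $\tau_1=\tau\wedge\sigb$. At time $\sigb$, stopping costs $u_{\sigb}\le\frac12$, while continuing costs at least $1-U_{\sigb}\ge\frac12$. So $\Rc(\tau_1)\le\Rc(\tau)$. Also $\pr(\tau_1<\phi)\le(b^*+1)c$.

Let $\tau'=\sigb$ on $\{u_{\tau_1}>K\}$ and $\tau'=\tau_1$ otherwise. This rule is tame. By Lemma~\ref{lem:time}(a),
\[
\Rc(\tau')-\Rc(\tau_1)\le\ex\big[C(1+\log2u_{\tau_1})+\tfrac12-u_{\tau_1};\ u_{\tau_1}>K\big]+\ex[(\sigb-\phi)_+;\ \tau_1<\phi].
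\]
The first term is nonpositive by the choice of $K$. The second is $o(1)$ by~\eqref{eq:early}, since $H(\phi)<\infty$.
\end{proof}

\subsection{The risk of a tame rule}

Let $G=\{\max_j\lam_j\le\sigma\}$. Since $U_n>0$ for all $n$, we have $\sigma\to\infty$ a.s., and so $\pr(G)\to1$.

\begin{lem}\label{lem:ident}
Let $\Rc_0=\dd(\sigma)+\ex[v_\sigma(u_\sigma);G]$. For every tame $\tau$,
\[
\Rc(\tau)=\Rc_0+\ex\Big[u_\tau-v_\tau(u_\tau)+\sum_{\sigma\le n<\tau}r_n(u_n);\ G\Big]+o(1).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:crude}, $\Rc_0$ is finite. By Lemma~\ref{lem:time}(a), $(\sigb-\sigma)1\{\phi\le\sigma\}$ is bounded in $L^2$. By~\eqref{eq:early}, $\ex[(\sigb-\phi)_+;\sigma<\phi]=o(1)$. Since $u_\tau\le K$, it follows that
\begin{equation}\label{eq:R1}
\Rc(\tau)=\dd(\sigma)+\ex[\tau-\sigma+u_\tau;\ G]+o(1).
\end{equation}

Let $\Gc_n=\Fc_n\vee\sigma(\lam)$. On $G$, and given $\Gc_\sigma$, the observations after time $\sigma$ are i.i.d.\ $F_V$. For $n\ge\sigma$ put $\ut_n=u_\sigma\xi_{\sigma+1}\cdots\xi_n$. On $G$ this is a nonnegative supermartingale started below $K$. So $\log^+\sup_n\ut_n$ is bounded in $L^2$ on $G$, by the maximal inequality.

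By the definition of $r_n$, the process
\[
n-\sigma+v_n(\ut_n)-\sum_{\sigma\le t<n}r_t(\ut_t),\qquad n\ge\sigma,
\]
is a martingale on $G$. By Lemma~\ref{lem:v}, up to time $\sigb$ it is dominated by the integrable variable $\sigb-\sigma+C(1+\log^+\sup_n\ut_n)$. Optional stopping gives
\begin{equation}\label{eq:R2}
\ex[\tau-\sigma+v_\tau(\ut_\tau);\ G]=\ex\Big[v_\sigma(u_\sigma)+\sum_{\sigma\le n<\tau}r_n(\ut_n);\ G\Big].
\end{equation}

It remains to replace $\ut$ by $u$. With $Q_n$ as in Section~\ref{sec:first}, formula~\eqref{eq:U} reads
\[
U_n=M_n\prod_{t\le n}(1-h_t)\frac{F_{S^c}}{F_V}(X^t),\qquad
M_n=\frac1{Q_n}\cdot\frac{\bar P(\Xb^n)}{\prod_{t\le n}F_{S^c}(X^t)} .
\]
The last fraction is a mixture, over $\lam_{S^c}$, of the products $\prod_{t\le n}(F_{A_t\setminus S}/F_{S^c})(X^t)$. Each product is positive and eventually constant, and by (M) it is a $\pr_V$-supermartingale. So this fraction, like $Q_n$, has a limit in $(0,\infty)$. The same is then true of $M_n$. Now
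\[
\log\frac{u_n}{\ut_n}=\log\frac{M_n}{M_\sigma}+\sum_{\sigma<t\le n}\log\frac{1-h_t}{1-\bar h_t}.
\]
The summands tend to $0$ as $t\to\infty$. Also $\sigma\to\infty$, and $\sigb-\sigma$ is tight on $G$. Hence $\delta=\max_{\sigma\le n\le\sigb}|\log(u_n/\ut_n)|$ tends to $0$ in probability.

By Lemma~\ref{lem:v},
\begin{align*}
|v_\tau(\ut_\tau)-v_\tau(u_\tau)|&\le\min\big\{K(e^\delta-1),\ K+C(1+\log^+\sup\nolimits_n\ut_n)\big\},\\
\sum_{\sigma\le n<\tau}|r_n(\ut_n)-r_n(u_n)|&\le(\sigb-\sigma)\min\{1,\ b^*(e^\delta-1)\}.
\end{align*}
The right sides do not depend on $\tau$. On $G$ they are bounded in $L^2$ and tend to $0$ in probability, so their means tend to $0$. Thus~\eqref{eq:R2} holds with $u$ in place of $\ut$, up to $o(1)$. Substituting it into~\eqref{eq:R1} proves the lemma.
\end{proof}

\subsection{Completing the proof}

The expectation in Lemma~\ref{lem:ident} is nonnegative. It vanishes for $T_c$ and $T_c^-$, because these rules have $u_n\ge b_n$ before they stop and $u_n\le b_n$ when they stop.

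Take $c=c(\alpha)$. By~\eqref{eq:calpha} and Lemmas~\ref{lem:tame} and~\ref{lem:ident}, every finite $\tau\in\Delta(\alpha)$ satisfies
\[
\dd(\hat\tau_\alpha)+\alpha/c=\Rc_0+o(1)\le\Rc(\tau)+o(1)\le\dd(\tau)+\alpha/c+o(1).
\]
So $\dd(\hat\tau_\alpha)\le\D^*(\alpha)+o(1)$. By~\eqref{eq:crude} this is $O(|\log\alpha|)$, so~\eqref{eq:dD} gives $\D(\hat\tau_\alpha)=\dd(\hat\tau_\alpha)+o(1)$. \qed

\section{Proof of Theorem~\ref{thm:const}}

\subsection{Decomposing the posterior}

Consider the likelihood ratios
\[
R_n^X=\frac{P(\Xb^n)}{P(\Xb^n\mid\lam)},\qquad
R_n^Y=\frac{P(\Yb^n)}{P(\Yb^n\mid\lam)},\qquad
R_n^W=\frac{\bar P(\Wb^n)}{P(\Wb^n\mid\lam)} .
\]
Under $\bar\pr$, the streams $e\subset S$ are i.i.d.\ $g_e$ and independent of $\Wb$. So~\eqref{eq:U} gives
\begin{equation}\label{eq:decomp}
L_n=q_Sn+\sum_{e\subset S}\sum_{t=\lam_e}^n\log\frac{f_e}{g_e}(X_e^t)+\chi_n,\qquad \chi_n=\log R_n^X-\log R_n^W .
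\end{equation}

\begin{lem}\label{lem:chi}
The variable $\chi^*=\sup_n|\chi_n|$ is integrable, and $\chi_n\to\chi_\infty$ a.s. Moreover $\Gamma<\infty$ and $\ex\chi_\infty=\Gamma-I(\lam_S;\Yb)$.
\end{lem}

\begin{proof}
Given $\lam$, each of the three ratios is a positive martingale with mean $1$. It therefore converges, and the supremum of its logarithm has an exponential tail. From below, $R_n^X$ and $R_n^Y$ are at least $\pi_*(\lam)$. Keeping only the true value of $\lam_{S^c}$ in the mixture $\bar P$ gives
\[
\log R_n^W\ge\log\pi_*(\lam)-\sum_e\ \sum_{\lam_e\le t<\max_j\lam_j}\Big|\log\frac{f_e}{g_e}(X_e^t)\Big| .
\]
These lower bounds are integrable, because the priors are geometric and every $I_e$ is finite. So $\chi^*$ is integrable, and $\chi_n$ converges a.s.\ and in $L^1$. Finally,
\[
\ex\chi_n=\ex\log\frac{P(\Xb^n)}{P(\Yb^n)\bar P(\Wb^n)}+\ex\log R_n^Y
=\KL(\pr_{\Yb^n,\Wb^n}\|\pr_{\Yb^n}\otimes\bar\pr_{\Wb^n})-I(\lam_S;\Yb^n).
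\]
Both relative entropies increase to their values for the complete streams, and $I(\lam_S;\Yb)\le H(\lam_S)<\infty$.
\end{proof}

\subsection{Comparison with a random walk}

Let $a=|\log\beta|$ and $\tau=\tau_\beta=\inf\{n:L_n\ge a\}$. Fix an integer $N$, and let $\nu=N\vee\max_j\lam_j$. For $n\ge\nu$ put
\[
\Lt_n=L_n-\chi_n+\chi_\nu=L_\nu+Z_{\nu+1}+\dots+Z_n,\qquad T=\inf\{n\ge\nu:\Lt_n\ge a\}.
\]
The steps of $\Lt$ are i.i.d., have the $\pr_V$-law of $Z_1$, and are independent of $\Gc_\nu$. By~\eqref{eq:decomp}, $L^*=\max_{n\le\nu}L_n$ is integrable, and
\[
\ex L_\nu=\kappa\,\ex\nu-\sum_{e\subset S}I_e(\ex\lam_e-1)+\ex\chi_\nu .
\]
Wald's identity and the renewal theorem give, as $a\to\infty$, that $\Lt_T-a\Rightarrow O$ and
\begin{equation}\label{eq:ET}
\kappa\,\ex T=a+\ex O+\sum_{e\subset S}I_e(\ex\lam_e-1)-\ex\chi_\nu+o(1).
\end{equation}

We now compare $\tau$ with $T$. On the event $\{\tau\le\nu\}=\{L^*\ge a\}$ we have $|\tau-T|\le T$. Since $\ex[T-\nu\mid\Gc_\nu]\le C(1+a)$,
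\[
\ex[T;\ L^*\ge a]\le C\,\ex[1+\nu+L^*;\ L^*\ge a]\to0\qquad(a\to\infty).
\]

Off this event, $\Lt\ge a-2\chi^*$ at time $\sigma'=(\tau\wedge T)\vee\nu$. Both rules have stopped once $\Lt\ge a+2\chi^*$. Let $\eta$ be the last $k\ge0$ with $\Lt_{\sigma'+k}-\Lt_{\sigma'}\le k\kappa/2$. Then
\[
|\tau-T|\le1+\eta+8\chi^*/\kappa\qquad\text{on }\{\tau>\nu\}.
\]
The law of $\eta$ does not depend on $a$ or $N$. Its mean is finite by Chernoff's bound, because $\ex_Ve^{-Z_1}<\infty$. So the variables $|\tau-T|1\{\tau>\nu\}$ are uniformly integrable over all $a$ and $N$.

Fix $\delta>0$. Suppose that $\tau>\nu$, that $\sup_{n\ge\nu}|\chi_n-\chi_\nu|\le\delta$, and that $\Lt$ overshoots the level $a-\delta$ by at least $2\delta$. Then $\tau=T$ and $|L_\tau-\Lt_T|\le\delta$. As $a\to\infty$, the probability that one of these three conditions fails has limit superior at most
\[
\pr\Big(\sup_{n\ge\nu}|\chi_n-\chi_\nu|>\delta\Big)+\pr(O\le2\delta).
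\]
This tends to $0$ if we let $N\to\infty$ and then $\delta\to0$. Hence $L_\tau-a\Rightarrow O$, and $\lim_{N}\limsup_{a}\ex|\tau-T|=0$.

\subsection{Completing the proof}

The convergence of the overshoot gives $\pr(\tau_\beta<\phi)=\beta\,\ex e^{-(L_\tau-a)}\sim\zeta\beta$. By~\eqref{eq:ET} and Lemma~\ref{lem:chi},
\[
\kappa\,\ex\tau_\beta=|\log\beta|+\mathcal C_S+\kappa\,\ex\phi-\Gamma+o(1).
\]
Dominated convergence gives $\dd(\tau_\beta)=\ex\tau_\beta-\ex\phi+o(1)$. Together with~\eqref{eq:dD}, this proves~\eqref{eq:thr}.

The boundary $b_n=b$ is constant here. With $\beta=b\,c(\alpha)$ we therefore have $\tau_\beta\le\hat\tau_\alpha\le\tau_{\beta(1-\beta)}$. Comparing false alarm probabilities gives $\beta\sim\alpha/\zeta$. Comparing delays and applying Theorem~\ref{thm:third} gives~\eqref{eq:opt}.

If $f_e=g_e$ on every edge joining $S$ to $S^c$, then $\Wb$ is independent of $\Yb$ and has law $\bar\pr_\Wb$, so $\Gamma=0$. Otherwise take such an edge $e=\{i,j\}$ with $j\notin S$ and $f_e\ne g_e$. The law of $X^1_e$ puts weight $\pr(\lam_i\wedge\lam_j=1)$ on $f_e$ under $\pr$, and the strictly smaller weight $\pr(\lam_j=1)$ under $\bar\pr$. So $\Gamma>0$. \qed

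\section{Conclusion}

Boundedness of the likelihood ratios is not needed for the optimality of posterior thresholding in networks, and neither are exponential tails or the minimum assumption. Some restriction on the prior is needed, and it concerns entropy. In the minimum model with independent priors of finite entropy, a deterministic boundary on the MP statistic is optimal up to $o(1)$, although it need not be exactly optimal.

Some questions remain open. When $\Hc(\alpha)$ is not of smaller order than $t_\alpha$, we have only the two-sided bounds of Theorem~\ref{thm:first}, without a sharp constant. Without (P) or (M) we have proved that the excess delay is bounded, but we have no simple rule for which it vanishes. The minimax problem raised in~\cite{AN} is not addressed here.

\appendix

\section{Proof of Lemma~\ref{lem:v}}\label{app:v}

The function $v_n$ is an infimum of nondecreasing affine functions, and $0\le v_n(u)\le u$. So it is concave, nondecreasing and $1$-Lipschitz.

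By (D), $\theta=\sup_t\ex_V\sqrt{\xi_t}<1$. Let $s$ be the first time at which $u\xi_{n+1}\cdots\xi_{n+s}\le1$. Then $\pr_V(s>t)\le\sqrt u\,\theta^t$, which gives $v_n(u)\le C(1+\log^+u)$.

Bellman's equation~\cite{CRS} is $v_n(u)=\min\{u,\Phi_n(u)\}$, where $\Phi_n(u)=1+\ex_Vv_{n+1}(u\xi_{n+1})$. Since $\ex_V\xi_{n+1}\le1$, the function $\Phi_n$ is concave, nondecreasing and $1$-Lipschitz. It satisfies $\Phi_n(0)=1$ and $1\le\Phi_n(u)\le C(1+\log(1+u))$. So $\Phi_n(u)-u$ has a single zero $b_n$, which lies in an interval $[1,b^*]$ independent of $n$. Finally $r_n(u)=(\Phi_n(u)-u)_+$, which has the stated properties. \qed

\section{Proof of Corollary~\ref{cor:rate}}\label{app:rate}

It suffices to show that $\Psi(n)/n\to\kappa$. Positivity of $\kappa$ then follows from~\eqref{eq:Psi}.

Fix $B\subset S^c$, and choose $m$ with $\pr(\lam_j\le m)>0$ for all $j$. Restrict the expectation defining $\Psi(n)$ to the event that $\lam_j\le m$ for $j\in B$ and $\lam_j>n$ for $j\notin B$. This gives $\Psi(n)\le n\big(J(B)+\sum_{j\notin B}q_j\big)+o(n)$.

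Conversely, consider a path $(A_t)_{t\le n}$ that avoids $S$, and let $\ell_j=\#\{t\le n:j\notin A_t\}$. Its probability is at most
\[
\prod_j\pr(\lam_j>\ell_j)=\exp\Big(o(n)-\sum_{t\le n}\sum_{j\notin A_t}q_j\Big),
\]
uniformly over paths. Each of the at most $(n+1)^d$ paths therefore contributes at most $e^{-n\kappa+o(n)}$ to $e^{-\Psi(n)}$. \qed

\section{Proof of Proposition~\ref{prop:heavy}}\label{app:heavy}

Let $\tau=\tau_\alpha$ with $\alpha\le1/2$. We may assume $\dd(\tau)<\infty$. Put
\[
x_n=\ex[U_n-\alpha;\ \tau>n],\qquad y_n=\pr(\tau\ge n,\ \phi\ge n),\qquad z_n=\pr(\phi<n\le\tau).
\]
Then $\sum_nz_n=\dd(\tau)$ and $x_{n-1}=(1-\alpha)y_n-\alpha z_n$. Since $U_n\le\alpha$ on $\{\tau=n\}$, formula~\eqref{eq:U} gives
\[
x_n\ge\ex[U_n-\alpha;\ \tau\ge n]=x_{n-1}-h_ny_n=\Big(1-\frac{h_n}{1-\alpha}\Big)x_{n-1}-\frac{\alpha}{1-\alpha}h_nz_n .
\]
Here $h_n\le h_1<1/4$, and $h_n\asymp1/(n\log n)$ for $n\ge2$. So, uniformly in $\alpha$,
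\[
\Theta_n:=\prod_{t\le n}\Big(1-\frac{h_t}{1-\alpha}\Big)\asymp(\log(n+e))^{-1/(1-\alpha)},
\]
and $h_n/\Theta_n$ is bounded. Divide the recursion by $\Theta_n$ and sum. This gives $x_n/\Theta_n\ge\frac12-C_1\alpha\,\dd(\tau)$ for a constant $C_1$.

If $C_1\alpha\,\dd(\tau)>1/4$, we are done. Otherwise $y_k\ge x_{k-1}\ge\Theta_{k-1}/4$ for all $k$. By (P), $\pr(\phi=k\le\tau)=h_ky_k$. Lemma~\ref{lem:kraft} then yields
\[
1+(J^*+1)(\dd(\tau)+1)\ge\frac1C\sum_{k\ge3}\frac1{k(\log k)^{1/(1-\alpha)}}\ge\frac1{C\alpha},
\]
which proves the claim for small $\alpha$. \qed

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

Take two nodes joined by an edge $e$, with $S=\{1\}$. The priors are geometric with parameters $1/4$ and $\eps$. Let $f_1=g_1$. Node $2$ observes $1\{\lam_2\le t\}$ with error probability $\delta$. The edge takes values in $\{0,1,2\}$, with
\[
g_e=(\eps,\ 1-\eps-\delta,\ \delta),\qquad f_e=(2\eps,\ \delta,\ 1-2\eps-\delta).
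\]
Consider the risk $\Rc(\tau)=\dd(\tau)+\pr(\tau<\phi)$. First let $\delta=0$, and look at two outcomes at time $1$.

On the outcome $x=\{X_2^1=1,\ X_e^1=2\}$, node $2$ has changed, and no observation carries information about $\lam_1$. So $U_n=(3/4)^n$. Each further step raises the conditional risk by $1-\frac54U_n\ge\frac1{16}$. Thus stopping at $U_1=3/4$ is strictly optimal.

On the outcome $x'=\{X_2^1=0,\ X_e^1=0\}$ we have $U_1=3/5$. Consider continuing until the edge shows $2$, or until time $6$. As $\eps\to0$, the conditional risk of this rule tends to $\frac25+\frac35(\frac34)^5<\frac35$. Fix $\eps$ small enough that continuing at $U_1=3/5$ is strictly optimal.

Both conclusions persist for small $\delta>0$. Indeed, truncating a rule at time $N$ raises its conditional risk by at most $(3/4)^{N-1}$, uniformly in $\delta$. With a finite horizon there are finitely many nonrandomized rules, and their risks are continuous in $\delta$. For $\delta>0$ all log-likelihood ratios are bounded.

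A boundary rule that stops on $x$ also stops on $x'$, so it errs on one of the two. Stopping at time $0$ costs $1$, whereas stopping at time $1$ costs $3/4$. Hence every boundary rule, and every mixture of them, has risk strictly above the minimum.

The minimum is attained by some rule $\tau^*$, because the accumulated cost $\sum_{n}(1-U_n)$ diverges a.s.~\cite{CRS}. Let $\alpha=\pr(\tau^*<\phi)$. Then $0<\alpha\le3/4$ and $\dd(\tau^*)\le1-\alpha$. If $\tau$ is a boundary rule or mixture with false alarm probability $\alpha'\le\alpha$, then
\[
\D(\tau)=\frac{\dd(\tau)}{1-\alpha'}>\frac{\dd(\tau^*)+(\alpha-\alpha')}{(1-\alpha)+(\alpha-\alpha')}\ge\frac{\dd(\tau^*)}{1-\alpha}=\D(\tau^*).
\]
So $\tau$ does not attain $\D^*(\alpha)$. \qed

\end{document}
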